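# A short proof of Karzanov's theorem on 0-extensions of modular metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karzanov proved that the minimum 0-extension problem is solvable in strongly polynomial time for a modular metric whose orbit graphs are frames and embed in their orbits. We give a short elementary proof. We define a random meet and join of two points by minimizing a linear combination of height and distance over their metric interval. An exchange argument shows that these operations satisfy the classical uncrossing inequality, and this forces a linear programming relaxation to be exact. The only outside result needed is that linear programs with $0,\pm1$ matrices are solvable in strongly polynomial time. The proof covers all orientable modular metrics, so it also proves Hirai's more general theorem.

## 1. Introduction

Let $d$ be a metric on a finite set $T$. Let $V\supseteq T$ be finite, and let $c$ be a nonnegative function on the unordered pairs of $V$. The *minimum 0-extension problem* is

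$$
\text{minimize }\ \sum_{uv}c(uv)\,d(\gamma(u),\gamma(v))\quad\text{over all maps }\gamma:V\to T\text{ that fix }T\text{ pointwise}. \tag{P}
$$

The *interval* between $p,q\in T$ is
$$I(p,q)=\{t\in T: d(p,t)+d(t,q)=d(p,q)\}.$$
A *median* of $p,q,r$ is a point of $I(p,q)\cap I(q,r)\cap I(r,p)$. The metric is *modular* if every triple has a median. Its *underlying graph* $H=(T,U)$ joins distinct points $p,q$ when $I(p,q)=\{p,q\}$.

An orientation of a graph is *admissible* if, in every 4-cycle $(a,b,b',a')$, we have $a\to b$ exactly when $a'\to b'$. A graph with such an orientation is *orientable*. A *frame* is an orientable graph all of whose isometric subgraphs have modular path metrics.

The *orbits* of $H$ are the classes of the equivalence relation on $U$ generated by being opposite in a 4-cycle. The *orbit graph* $H_Q$ of an orbit $Q$ is obtained by contracting the edges outside $Q$ and identifying parallel edges.

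**Theorem 1** (Karzanov [9, Theorem 1.3]). *Let $d$ be modular. Suppose that for each orbit $Q$, (i) $H_Q$ is a frame, and (ii) $H_Q$ is isomorphic to a subgraph of $(T,Q)$. Then (P) can be solved in strongly polynomial time.*

We use the *basic*, or *earthmover*, relaxation of (P) [3, 10]. A feasible solution $\pi$ consists of:

- a probability distribution $\pi_v$ on $T$ for each $v\in V$, where $\pi_t$ is the point mass at $t$ for $t\in T$;
- a distribution $\pi_{uv}$ on $T\times T$ with marginals $\pi_u$ and $\pi_v$, for each pair $uv$.

The relaxation is

$$
\text{minimize }\ C(\pi)=\sum_{uv}c(uv)\sum_{p,p'\in T}\pi_{uv}(p,p')\,d(p,p'). \tag{LP}
$$

The solutions in which every $\pi_v$ is a point mass are exactly the maps $\gamma$ of (P).

**Theorem 2.** *If $d$ is modular and $H$ is orientable, then (P) and (LP) have the same optimal value. Moreover, (P) can be solved in strongly polynomial time, even when $d$ is part of the input.*

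Sections 2–4 prove Theorem 2. Section 5 shows that hypothesis (i) makes $H$ orientable, which gives Theorem 1. Hypothesis (ii) is not needed.

### Previous proofs

Polynomial solvability was proved for median metrics by Chepoi [4], and for path metrics of frames by Karzanov [8].

Karzanov's proof of Theorem 1 embeds $H$ in the product of its orbit graphs and constructs a retraction of that product onto $H$. It uses the main theorem of [8], the structure of the tight span of a frame, a Helly-type reduction to two factors, and a long case analysis of paths in the product.

Hirai [6, 7] proved polynomial solvability for all modular metrics with orientable $H$. All other rational metrics give NP-hard problems [8, 9]. Hirai's proof develops submodular functions on modular semilattices, a subdivision of oriented modular graphs, and a theory of L-convex functions with a local-to-global optimality theorem. It solves the local problems using a theorem of Thapper and Živný on valued constraint satisfaction (see [10]).

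Dvorak and Kolmogorov [5] extended Hirai's theory and improved his algorithm. They also proved that (LP) is exact, which was previously known only under the assumption $\mathrm P\ne\mathrm{NP}$.

### What is new

The statement of Theorem 2 thus follows from known work. The contribution here is its proof, which uses none of the machinery just listed. It has two new steps:

1. an explicit uncrossing inequality, valid on the whole of $T$ and proved by one exchange and one integration (Lemmas 6 and 7);
2. a direct deduction of exactness from this inequality (Lemma 8 and Section 4).

Several ideas have precedents. On a modular semilattice, our random join is a parametrized form of Hirai's fractional join [6]. The exchange is in the style of Topkis's monotonicity theorem [12]. Applying operations to independent samples from a fractional solution comes from the theory of fractional polymorphisms [10]. The facts about modular metrics in Sections 2 and 5 are essentially standard [1, 2, 6], and we prove them in full.

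## 2. Rectangles and heights

From now on $d$ is modular.

A sequence $x_0,\dots,x_k$ is *geodesic* if $\sum_i d(x_{i-1},x_i)=d(x_0,x_k)$. It stays geodesic if we delete terms, or insert a point of $I(x_{i-1},x_i)$ between $x_{i-1}$ and $x_i$. By repeated insertion, any two points are joined by a geodesic path in $H$.

If $uv$ is an edge and $r\in T$, a median of $r,u,v$ is $u$ or $v$. Hence

$$
u\in I(r,v)\quad\text{or}\quad v\in I(r,u). \tag{1}
$$

A *rectangle* is a cyclic sequence $(a,b,b',a')$ in which each term lies in the interval between its two neighbours. Terms may coincide. Computing each diagonal in two ways gives
$$d(a,b)+d(b,b')=d(a,a')+d(a',b'),\qquad d(a,b)+d(a,a')=d(b,b')+d(a',b').$$
So opposite sides of a rectangle have equal length.

If $u\ne u'$ are neighbours of $v$ in $H$, the only possible median of $u,v,u'$ is $v$, so $v\in I(u,u')$. In particular, every 4-cycle of $H$ is a rectangle.

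**Lemma 3.**

(a) *Let $t,t'\in I(p,q)$. Let $a$ be a median of $p,t,t'$ and $b$ a median of $q,t,t'$. Then $p,a,t,b,q$ and $p,a,t',b,q$ are geodesic, and $(a,t,b,t')$ is a rectangle.*

(b) *If $(a,b,b',a')$ is a rectangle and $x\in I(a,b)$, there is $x'\in I(a',b')$ such that $(a,x,x',a')$ and $(x,b,b',x')$ are rectangles.*

(c) *If $u,u'\in I(r,v)$ are distinct neighbours of $v$, and $m$ is a median of $r,u,u'$, then $(m,u,v,u')$ is a 4-cycle of $H$.*

*Proof.* (a) Insert $a$ and $b$ into $p,t,q$ and into $p,t',q$. This shows that $t,t'\in I(a,b)$. Also $a,b\in I(t,t')$, since they are medians.

(b) Let $x'$ be a median of $x,a',b'$. Insertions and deletions show that
$$a',a,x,b\qquad\quad a,x,x',b'\qquad\quad a,a',x',b'$$
are geodesic. Together with $x'\in I(x,a')$, this shows that $(a,x,x',a')$ is a rectangle. The other claim is symmetric.

(c) By (a), $(m,u,v,u')$ is a rectangle. By (b) and the equality of opposite sides, a point strictly inside one side of a rectangle yields a point strictly inside the opposite side. So the sides opposite to the edges $uv$ and $u'v$ are edges. Finally $m\ne v$, because $u\in I(m,v)$. ∎

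**Lemma 4.** *Let $\omega(u,v)=-\omega(v,u)$ be real numbers defined for adjacent $u,v$, with sum zero around every 4-cycle. Then there is $h:T\to\mathbb R$ with $\omega(u,v)=h(v)-h(u)$ for all edges $uv$.*

*Proof.* Fix $r\in T$. We show by induction on $d(r,v)$ that all geodesic paths from $r$ to $v$ have the same $\omega$-sum, which we call $h(v)$.

Two such paths with last edges $uv$ and $u'v$ have sums $h(u)+\omega(u,v)$ and $h(u')+\omega(u',v)$. If $u\ne u'$, take $m$ as in Lemma 3(c). By induction the sums equal
$$h(m)+\omega(m,u)+\omega(u,v)\quad\text{and}\quad h(m)+\omega(m,u')+\omega(u',v),$$
and these agree by hypothesis.

By (1), every edge is the last edge of a geodesic path from $r$. So $h$ has the required property. ∎

**Lemma 5.** *If $H$ is orientable, there is a "height" $h:T\to\mathbb R$ such that*

$$
|h(u)-h(v)|=d(u,v)\quad\text{for every edge }uv, \tag{2}
$$
$$
h(b)-h(a)=h(b')-h(a')\quad\text{for every rectangle }(a,b,b',a'). \tag{3}
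$$

*Proof.* Take an admissible orientation, and put $\omega(u,v)=d(u,v)=-\omega(v,u)$ when $u\to v$. In a 4-cycle $(a,b,b',a')$ we have $\omega(a,b)=\omega(a',b')$ and $\omega(a,a')=\omega(b,b')$. So Lemma 4 gives a function $h$ that satisfies (2), and satisfies (3) for 4-cycles.

For general rectangles, use induction on the perimeter. Equation (3) is invariant under rotating the rectangle, and is trivial if a side has length zero. If all sides are edges, the rectangle is a 4-cycle. Otherwise Lemma 3(b) cuts it into two rectangles of smaller perimeter, and we add their equations. ∎

Summing (2) along a geodesic path gives $|h(p)-h(q)|\le d(p,q)$ for all $p,q$.

## 3. Uncrossing

In this section and the next, $H$ is orientable and $h$ is as in Lemma 5. For $p,q\in T$ and $-1<s<1$, define

$$
p\wedge_s q=\operatorname*{arg\,min}_{t\in I(p,q)}\bigl(h(t)+s\,d(p,t)\bigr),\qquad
p\vee_s q=\operatorname*{arg\,min}_{t\in I(p,q)}\bigl(-h(t)+s\,d(p,t)\bigr).
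$$

For example, let $T$ consist of all subsets of a finite set, with the Hamming metric and $h(t)=|t|$. Then these operations are intersection and union.

Throughout, we discard the finitely many values of $s$ of the form
$$\pm\frac{h(t)-h(t')}{d(p,t)-d(p,t')}\qquad(p,t,t'\in T).$$
For every remaining $s$, all minimizers in either definition have the same distance from $p$. The next lemma will show that the minimizer is unique. Since $-h$ also satisfies (2) and (3), everything proved for $\wedge_s$ holds for $\vee_s$ with $-h$ in place of $h$.

**Lemma 6.** *Let $q\in I(p,q')$, and put $\ell(x)=h(x)+s\,d(p,x)$. If $t$ minimizes $\ell$ on $I(p,q)$ and $t'$ minimizes $\ell$ on $I(p,q')$, then $t\in I(p,t')$.*

*Proof.* Both $t$ and $t'$ lie in $I(p,q')$. Let $a$ be a median of $p,t,t'$ and $b$ a median of $q',t,t'$. By Lemma 3(a), $(a,t,b,t')$ is a rectangle, $b\in I(p,q')$, and
$$d(p,t)-d(p,a)=d(a,t)=d(t',b)=d(p,b)-d(p,t').$$
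With (3), this gives
$$\ell(t)-\ell(a)=\ell(b)-\ell(t')\ge0 .$$
Since $a\in I(p,t)\subseteq I(p,q)$, the point $a$ also minimizes $\ell$ on $I(p,q)$. Hence $d(p,a)=d(p,t)$, and so $t=a\in I(p,t')$. ∎

Taking $q=q'$ shows that the minimizer is unique, so both operations are well defined. They send $(p,p)$ to $p$. Since $d(p,t)=d(p,q)-d(q,t)$ on $I(p,q)$, they also satisfy

$$
p\wedge_s q=q\wedge_{-s}p,\qquad p\vee_s q=q\vee_{-s}p. \tag{4}
$$

Now let $s$ be uniformly distributed on $(-1,1)$, and let $\mathbb E$ denote expectation over $s$.

**Lemma 7** (uncrossing inequality). *If $q\in I(p,q')$, then*

$$
\begin{aligned}
\mathbb E\,d(p\wedge_s q,\;p\wedge_s q')&=\tfrac12\bigl(d(q,q')+h(q)-h(q')\bigr),\\
\mathbb E\,d(p\vee_s q,\;p\vee_s q')&=\tfrac12\bigl(d(q,q')-h(q)+h(q')\bigr).
\end{aligned} \tag{5}
$$

*For all $p,q,p',q'\in T$,*

$$
\mathbb E\bigl[d(p\wedge_s q,\;p'\wedge_s q')+d(p\vee_s q,\;p'\vee_s q')\bigr]\le d(p,p')+d(q,q'). \tag{6}
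$$

*Proof.* The function
$$M(s)=\min_{t\in I(p,q)}\bigl(h(t)+s\,d(p,t)\bigr)$$
is continuous and piecewise linear on $[-1,1]$. Outside the discarded values, its slope is $d(p,p\wedge_s q)$. Since $h$ is 1-Lipschitz, $M(1)=h(p)$ and $M(-1)=h(q)-d(p,q)$. Integrating the slope gives
$$
\mathbb E\,d(p,\,p\wedge_s q)=\tfrac12\bigl(M(1)-M(-1)\bigr)=\tfrac12\bigl(d(p,q)+h(p)-h(q)\bigr).
$$
If $q\in I(p,q')$, Lemma 6 says that
$$d(p\wedge_s q,\;p\wedge_s q')=d(p,\,p\wedge_s q')-d(p,\,p\wedge_s q).$$
Taking expectations gives the first line of (5). Replacing $h$ by $-h$ gives the second.

Suppose that $p=p'$ and $qq'$ is an edge. By (1) we may assume $q\in I(p,q')$. Adding the two lines of (5) then gives (6), with equality. By (4), the same holds when $q=q'$ and $pp'$ is an edge.

In general, move $q$ to $q'$ and then $p$ to $p'$ along geodesic paths, one edge at a time. The triangle inequality gives (6). ∎

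The last lemma says that uncrossing two distinct points always makes progress, either in distance or in height.

**Lemma 8.** *Let $p\ne q$, and suppose that*

$$
\mathbb E\bigl[d(p\wedge_s q,\,a)+d(p\vee_s q,\,a)\bigr]=d(p,a)+d(q,a)\quad\text{for all }a\in T. \tag{7}
$$

*Then $\mathbb E\,h(p\wedge_s q)<\tfrac12\bigl(h(p)+h(q)\bigr)$.*

*Proof.* For $s>0$, comparison with the candidate $t=p$ gives $h(p\wedge_s q)\le h(p)$, with equality only if $p\wedge_s q=p$. By (4), for $s<0$ we have $h(p\wedge_s q)\le h(q)$, with equality only if $p\wedge_s q=q$.

Suppose the conclusion fails. Then $p\wedge_s q=p$ for almost all $s>0$, and $p\wedge_s q=q$ for almost all $s<0$. Letting $s\to0$ from each side shows that both $p$ and $q$ minimize $h$ on $I(p,q)$. In particular $h(p)=h(q)$.

Let $a\in I(p,q)$ be a neighbour of $p$. Then $h(a)=h(p)+d(p,a)$ by (2), so $p\vee_s a=a$ for every $s$. The second line of (5), applied to $a\in I(p,q)$, gives
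$$\mathbb E\,d(a,\,p\vee_s q)=\tfrac12\bigl(d(a,q)-d(p,a)\bigr).$$
Since $p\wedge_s q$ equals each of $p$ and $q$ with probability $\frac12$,
$$\mathbb E\,d(a,\,p\wedge_s q)=\tfrac12\bigl(d(a,q)+d(p,a)\bigr).$$
The sum is $d(a,q)$. This contradicts (7), because $d(p,a)>0$. ∎

## 4. Proof of Theorem 2

**Exactness.** The feasible sets of (P) and (LP) are compact and do not depend on $c$. So both optimal values are continuous in $c$, and we may assume that $c(uv)>0$ for every pair.

Among the optimal solutions of (LP), choose $\pi$ with the least total height
$$\Phi(\pi)=\sum_{v\in V}\sum_{p\in T}\pi_v(p)\,h(p).$$
We show that every $\pi_v$ is a point mass.

Define $\pi^\wedge$ as follows, with all draws independent of each other and of $s$:

- $\pi^\wedge_v$ is the distribution of $p\wedge_s q$, where $p$ and $q$ are drawn from $\pi_v$;
- $\pi^\wedge_{uv}$ is the distribution of $(p\wedge_s q,\;p'\wedge_s q')$, where $(p,p')$ and $(q,q')$ are drawn from $\pi_{uv}$.

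The marginals of $\pi^\wedge_{uv}$ are $\pi^\wedge_u$ and $\pi^\wedge_v$, and $t\wedge_s t=t$. So $\pi^\wedge$ is feasible. Define $\pi^\vee$ in the same way.

Average (6) over the two draws from $\pi_{uv}$, multiply by $c(uv)$, and sum over all pairs. This gives
$$C(\pi^\wedge)+C(\pi^\vee)\le 2\,C(\pi).$$
Since $\pi$ is optimal, equality holds and $\pi^\wedge$ is optimal too. Moreover, every instance of (6) that received positive weight is an equality.

Let $v\in V\setminus T$, and let $p,q$ lie in the support of $\pi_v$. For each $a\in T$, the distribution $\pi_{va}$ gives positive probability to $(p,a)$ and to $(q,a)$, and $c(va)>0$. So (6) is an equality for $p'=q'=a$, which is (7). By Lemma 8,
$$\mathbb E\,h(p\wedge_s q)<\tfrac12\bigl(h(p)+h(q)\bigr)\quad\text{if }p\ne q.$$
If $p=q$, the two sides are equal.

Now average over $p,q$ and sum over $v$. If some $\pi_v$ were not a point mass, we would get $\Phi(\pi^\wedge)<\Phi(\pi)$, contrary to the choice of $\pi$. Hence $\pi$ is a solution of (P), and the two optimal values agree.

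**Algorithm.** Tardos [11] proved that a rational linear program $\min\{w^{\mathsf T}z: Az=b,\ z\ge0\}$ can be solved with a number of arithmetic operations polynomial in the encoding length of $A$ alone, on numbers whose size is polynomial in the input size. The matrix of (LP) has entries $0,\pm1$ and $O(|V|^2|T|^2)$ rows and columns. So the optimal value of (P) can be computed in strongly polynomial time.

(If irrational data are allowed, work in the real-number model and use the algorithm of Vavasis and Ye [13]. Its operation count is likewise polynomial in the encoding length of $A$, for arbitrary real $b$ and $w$.)

To find an optimal map, take $v\in V\setminus T$. Imposing $\gamma(v)=t$ gives another instance of (P) with the same metric: delete $v$, and add $c(uv)$ to $c(ut)$ for each $u\ne v,t$. Compute the optimal value of this instance for every $t\in T$, keep a best $t$, and repeat. This solves (P) with at most $|V||T|$ linear programs. ∎

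## 5. Proof of Theorem 1

Frames are orientable by definition. So Theorem 1 follows from Theorem 2 and the next lemma.

**Lemma 9.** *If $d$ is modular and every orbit graph of $H$ is orientable, then $H$ is orientable.*

*Proof.* Fix an orbit $Q$. We first show:

(∗) *The ends of a geodesic path that contains an edge of $Q$ have distinct images in $H_Q$.*

Let $r$ be the first vertex of the path. Put $\omega(u,v)=d(r,v)-d(r,u)$ for $uv\in Q$, and $\omega(u,v)=0$ for all other edges. We check that $\omega$ sums to zero around every 4-cycle $(a,b,b',a')$. This is clear if all or none of its edges lie in $Q$. So assume that $ab,a'b'\in Q$ and $aa',bb'\notin Q$.

By (1), the increments of $d(r,\cdot)$ around the cycle are $\pm\alpha,\pm\beta,\pm\alpha,\pm\beta$, where $\alpha=d(a,b)$ and $\beta=d(a,a')$. They sum to zero. If the first and third do not cancel, the four signs must alternate. Then, by symmetry, we may assume that $a,b'\in I(r,b)\cap I(r,a')$.

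Let $m$ be a median of $r,a,b'$. By Lemma 3(c), both $(m,a,b,b')$ and $(m,a,a',b')$ are 4-cycles. The edge $mb'$ is opposite to $ab$ in the first and to $aa'$ in the second. So $aa'\in Q$, a contradiction. Hence the first and third increments cancel, as required.

Lemma 4 now gives a function on $T$ whose increments are $\omega$. It is constant on each component of $(T,U\setminus Q)$. Along the given path it never decreases, and it strictly increases on the edges of $Q$. This proves (∗).

By (∗), each edge of $Q$ maps to an edge of $H_Q$. Fix an admissible orientation of each orbit graph, and orient each edge of $H$ like its image in the graph of its own orbit. Consider a 4-cycle $(a,b,b',a')$, and let $Q$ be the orbit of $ab$ and $a'b'$.

- If $aa',bb'\notin Q$, the ordered pairs $(a,b)$ and $(a',b')$ have the same image in $H_Q$.
- Otherwise all four edges lie in $Q$. Any two vertices of the cycle are joined by a geodesic path within it, so by (∗) its image is a 4-cycle of $H_Q$.

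In both cases $a\to b$ exactly when $a'\to b'$. So the orientation of $H$ is admissible. ∎
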